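\documentclass[12pt,a4paper,oneside,leqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{propi}[thmi]{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\Hmot}{\mathrm H_{\mathrm M}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dtr}{trdeg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The rank of motivic cohomology of fields]{Polylogarithmic cycles and the rank of motivic cohomology of fields}
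\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eglise proved that the motivic cohomology group $\Hmot^{n,i}(K)$ of a field $K$ of characteristic $0$ has rank $\card(K)$ when $2\leq n\leq 1+\dtr(K/\QQ)$ and $i\geq n$. We give a short proof which uses neither generic motives, nor algebraic K-theory, nor Borel's theorem. In each weight, we write down one irreducible cycle over $\QQ(\sqrt{-1})$ and show that its class is non-zero by means of Stokes' formula and a Fourier series. Products with symbols, followed by a quadratic norm, then give explicit independent classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Historical perspective}

\subsubsection*{Symbols and residues}
It has long been known that Milnor K-groups of fields tend to be large. Symbols in transcendental elements can be told apart by their residues, and a theorem of Springer gives the resulting rank; see \cite[5.10]{BT}. This concerns the diagonal $n=i$ of motivic cohomology $\Hmot^{n,i}$. Since a symbol raises the degree and the weight by the same amount, one can only leave the diagonal by starting from a class of another kind.

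\subsubsection*{Number fields}
D\'eglise \cite{Deg} finds such classes in the motivic cohomology of number fields. He uses Borel's computation of the stable cohomology of arithmetic groups \cite{Borel}, the comparison of motivic cohomology with K-theory, and a determination of the weights of Borel's classes through $\lambda$-operations. He then carries these classes to larger fields by decomposing generic motives.

Beilinson's cyclotomic elements \cite{Bei} are a second source. They are constructed in relative motivic cohomology and detected in Deligne cohomology, by a computation completed by Esnault \cite{Esn}. Kerr and Yang \cite{KY} simplified this approach and represented the elements by explicit higher Chow cycles, which involve correction terms from weight $3$ on.

\subsection{Content of the paper}

\subsubsection*{The results}
We replace the input on number fields by the following statement, which can be checked directly on Bloch's cycle complex.

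\begin{propi}\label{prop:main}
Let $\zeta=\sqrt{-1}$ and $r\geq0$. The locus of the points
$$
\big(1-t_0,\ \ldots,\ 1-t_r,\ t_1^4,\ (t_1t_2)^4,\ \ldots,\ (t_1\cdots t_r)^4\big),
\qquad t_0t_1\cdots t_r=\zeta,
$$
defines a non-zero class in $\Hmot^{1,r+1}(\QQ(\zeta))\otimes\QQ$.
\end{propi}

A residue computation then gives the main theorem of \cite{Deg} (Theorem 2 there). Write $\delta(K)=1+\dtr(K/\QQ)$ for the Kronecker dimension, which may be infinite.

\begin{thmi}[D\'eglise]\label{thm:main}
Let $K$ be a field of characteristic $0$, and let $n$, $i$ be integers with $2\leq n\leq\delta(K)$ and $i\geq n$. Then the rank of $\Hmot^{n,i}(K)$ is the infinite cardinal $\card(K)$.
\end{thmi}

The only substantial results we quote are resolution of singularities and the general properties of higher Chow groups listed in Section~\ref{sec:review}. The saving comes from the fact that the theorem needs just one non-zero class in each weight. To detect it, any linear form vanishing on boundaries will do, and this form does not have to be compared with the regulators of Borel or Beilinson. Accordingly, we neither use nor recover the exact ranks for number fields.

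\subsubsection*{Origin of the ingredients}
The cycle of Proposition~\ref{prop:main} is Bloch's polylogarithm cycle \cite{BlLie,BK}, with its last $r$ coordinates raised to the fourth power. Such powers also occur in \cite{KY}; applied to the partial products $t_1\cdots t_j$, and in the alternating complex, they make correction terms unnecessary. Our linear form is Goncharov's Chow polylogarithm \cite{Gon}, with the integrand found by Goncharov and Zhao \cite[\S6]{GZ}. Its reciprocity law is known (see \cite{Gon,BFT}, and \cite{Bol} for an algebraic proof), and its value on our cycle is a special case of a formula of Levin (see \cite[\S3]{Gon}). We give short proofs of both facts instead of quoting them. Finally, the residue argument goes back to \cite{BT}, and a remark in \cite[\S5.2]{Deg} already suggests combining symbols, norms and classes from number fields.

\subsection{Guide for reading}
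Section~\ref{sec:review} states the facts on motivic cohomology that we take for granted. Section~\ref{sec:integral} constructs the linear form. Proposition~\ref{prop:main} is proved in Section~\ref{sec:cycle}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:transc}.

\subsection{Conventions}
Fields have characteristic $0$ and varieties are integral. We put $\HH^{n,i}(F)=\Hmot^{n,i}(F)\otimes\QQ$, so that the rank of $\Hmot^{n,i}(F)$ is the dimension of $\HH^{n,i}(F)$. An integral over a complex variety is taken over any smooth dense Zariski open subset on which the integrand is smooth. A hat marks an omitted term.

\section{Review of higher Chow groups}\label{sec:review}

\subsection{The alternating complex}

\begin{num}
Let $F$ be a field and $\square=\PP^1_F-\{1\}$. The faces of $\square^q$ are obtained by setting some of the coordinates $y_1,\ldots,y_q$ equal to $0$ or $\infty$. A closed subvariety $W\subset\square^q$ is \emph{admissible} if it meets each face of codimension $s$ in dimension at most $\dim W-s$. Its boundary is
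$$
\partial W=\sum_{j=1}^q(-1)^{j-1}\dv_W(y_j),
$$
where the faces $y_j=0$ and $y_j=\infty$ are identified with $\square^{q-1}$.

The group $\{\pm1\}^q\rtimes\mathfrak S_q$ acts on $\square^q$ by inverting and permuting coordinates. Let $\sgn$ be its character equal to $-1$ on each inversion and each transposition. Let $N^i(F,q)$ be the $\QQ$-vector space generated by the admissible subvarieties of codimension $i$, subject to the relations $gW=\sgn(g)W$. Averaging identifies $(N^i(F,*),\partial)$ with Bloch's complex of alternating cycles. By \cite{Voe} and \cite[\S4]{Lev},
\begin{equation}\label{eq:chow}
\HH^{n,i}(F)\simeq H_{2i-n}\big(N^i(F,*)\big).
\end{equation}
\end{num}

\subsection{Products, norms and residues}

\begin{num}
We use three standard properties of higher Chow groups \cite{BlHC,BlMov}.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $\HH^{*,*}(F)$ is a bigraded algebra, functorial in $F$ and compatible with filtered unions of fields. Each $f\in F^\times$ has a natural symbol $\{f\}\in\HH^{1,1}(F)$.
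\item For $L/F$ finite, push-forward of cycles gives a norm $\Nm_{L/F}:\HH^{n,i}(L)\to\HH^{n,i}(F)$ with $\Nm_{L/F}(\gamma_L)=[L:F]\gamma$. If $L/F$ is quadratic with conjugation $\sigma$, then $(\Nm_{L/F}\xi)_L=\xi+\sigma\xi$.
\item For $b\in F$, there is a linear map $\partial_b:\HH^{n+1,i+1}(F(t))\to\HH^{n,i}(F)$ such that, for $a\in F$ and $\gamma\in\HH^{n,i}(F)$,
$$
\partial_b\big(\{t-a\}\cdot\gamma\big)=
\begin{cases}\gamma& a=b,\\ 0& a\neq b.\end{cases}
$$
\end{enumerate}
The residue $\partial_b$ is the component at $b$ of the connecting map in the localization sequence of $\AA^1_F$. The formula holds because the graph of $t-a$ in $\AA^1\times\square$ has the point $a$ as its boundary.
\end{num}

\begin{lm}\label{lm:inj}
For every field extension $L/F$, the map $\HH^{n,i}(F)\to\HH^{n,i}(L)$ is injective.
\end{lm}
\begin{proof}
By (P1) we may assume that $L/F$ is finitely generated, and then that it has one generator. Apply (P2) if this generator is algebraic, and (P3) otherwise.
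\end{proof}

\section{A linear form on cycles}\label{sec:integral}

\subsection{Logarithmic integrals}

\begin{num}
On a polydisc with coordinates $z_1,\ldots,z_m$, put $\ell_k=\log|z_k|$. Call a form \emph{monomial} if it is written $\lambda_1\wedge\cdots\wedge\lambda_m\wedge\beta$, where $\beta$ is smooth on the polydisc and each $\lambda_k$ is one of
$$
\ell_k^a,\qquad \ell_k^a\,d\ell_k,\qquad d\arg z_k\qquad(a=0,1,2,\ldots).
$$
Such a form has locally integrable coefficients, because $(\log|z|)^a/|z|$ is locally integrable on $\CC$. Its differential is a sum of monomial forms. If $\lambda_k=d\arg z_k$, move this factor to the front to write the form as $\omega=d\arg z_k\wedge\omega'$, and put $\Res_k\omega=\omega'|_{z_k=0}$. Otherwise put $\Res_k\omega=0$.
\end{num}

\begin{lm}\label{lm:stokes}
If $\omega$ is a monomial form of degree $2m-1$ with compact support in the polydisc, then
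$$
\int d\omega=-2\pi\sum_k\int_{z_k=0}\Res_k\omega.
$$
\end{lm}
\begin{proof}
Apply Stokes' formula to the region where all $|z_k|\geq\epsilon$, and let $\epsilon\to0$. Consider the part $|z_k|=\epsilon$ of its boundary. The factors $\lambda_j$, $j\neq k$, are dominated by an integrable function of the other variables. Hence this part contributes $O(\epsilon|\log\epsilon|^a)$ if $\lambda_k=\ell_k^a$. It contributes $0$ if $\lambda_k=\ell_k^a\,d\ell_k$, since $\ell_k$ is constant there. If $\lambda_k=d\arg z_k$, its contribution tends to $-2\pi\int_{z_k=0}\Res_k\omega$ by dominated convergence.
\end{proof}

\begin{num}
Given finitely many non-zero rational functions on a projective complex variety $V$, there is a birational morphism $X\to V$, with $X$ smooth and projective, such that their zeros and poles on $X$ lie in a simple normal crossing divisor \cite{Hir}. We call $X$ a \emph{good model} for these functions. It is covered by finitely many polydiscs, whose coordinates are rational functions, on which each of the given functions is a Laurent monomial times a unit. Charts and partitions of unity will refer to such a cover.
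\end{num}

\begin{df}
For a complex variety $V$ of dimension $r$ and $f_0,\ldots,f_{2r}\in\CC(V)^\times$, put
$$
P_V(f_0,\ldots,f_{2r})=\int_V\log|f_0|\;d\log|f_1|\wedge\cdots\wedge d\log|f_{2r}|.
$$
\end{df}

\begin{lm}\label{lm:alt}
This integral converges absolutely and defines a homomorphism $P_V:\bigwedge^{2r+1}\CC(V)^\times\to\RR$.
\end{lm}
\begin{proof}
The integral is a birational invariant, so we may work on a good model. In each chart the integrand is a sum of monomial forms, whence convergence. Clearly $P_V$ is multilinear, and alternating in $f_1,\ldots,f_{2r}$. For $r\geq1$, the form
$$
\omega=\log|f_0|\,\log|f_1|\;d\log|f_2|\wedge\cdots\wedge d\log|f_{2r}|
$$
is locally a sum of monomial forms with no factor $d\arg z_k$. Lemma~\ref{lm:stokes} and a partition of unity give $\int d\omega=0$. This says that exchanging $f_0$ and $f_1$ changes the sign of $P_V$.
\end{proof}

\subsection{Vanishing on boundaries}

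\begin{num}
Let $D$ be a prime divisor on a smooth complex variety $X$, with uniformizer $z$. Given $g_1,\ldots,g_q\in\CC(X)^\times$, write $g_j=z^{v_j}h_j$, where $h_j$ is a unit along $D$ with restriction $\bar h_j\in\CC(D)^\times$. Put
\begin{equation}\label{eq:tame}
\tau_D(g_1\wedge\cdots\wedge g_q)=\sum_j(-1)^{j-1}v_j\;\bar h_1\wedge\cdots\wedge\widehat{\bar h_j}\wedge\cdots\wedge\bar h_q.
\end{equation}
The homomorphism $\tau_D$ kills wedges of units, and sends $z'\wedge h_2\wedge\cdots\wedge h_q$ to $\bar h_2\wedge\cdots\wedge\bar h_q$ for every uniformizer $z'$. It is therefore independent of $z$.
\end{num}

\begin{prop}\label{prop:recip}
Let $X$ be a good model, of dimension $m\geq1$, for functions $g_1,\ldots,g_{2m}$, and let $g=g_1\wedge\cdots\wedge g_{2m}$. Then, summing over the prime divisors of $X$,
$$
\sum_DP_D(\tau_Dg)=0.
$$
\end{prop}
\begin{proof}
Consider the following forms, both multilinear and alternating in their arguments:
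\begin{align*}
\eta(f_1,\ldots,f_{2m-1})&=\frac1{2m-1}\sum_j(-1)^{j-1}\log|f_j|\bigwedge_{k\neq j}d\log|f_k|,\\
\Theta(g)&=\sum_j(-1)^{j-1}d\arg g_j\wedge\eta(g_1,\ldots,\widehat{g_j},\ldots,g_{2m}).
\end{align*}
We have $d\eta=\bigwedge_kd\log|f_k|$, and $\int_D\eta=P_D$ by Lemma~\ref{lm:alt}. The first identity shows that $-d\Theta(g)$ is the derivative at $\alpha=0$ of
$$
\bigwedge_{j=1}^{2m}\big(\cos\alpha\;d\log|g_j|+\sin\alpha\;d\arg g_j\big)
=\bigwedge_{j=1}^{2m}\frac12\Big(e^{-\sqrt{-1}\alpha}\,\frac{dg_j}{g_j}+e^{\sqrt{-1}\alpha}\,\frac{d\bar g_j}{\bar g_j}\Big),
$$
the bar denoting here complex conjugation. As $\dim X=m$, only the terms of type $(m,m)$ survive on the right, and they do not depend on $\alpha$. Thus $d\Theta(g)=0$ away from the zeros and poles of the $g_j$.

In a chart, $g$ is an integral combination of wedges $w$ of distinct coordinates and of units. Each $\Theta(w)$ is a sum of monomial forms. If $w=z_k\wedge w'$, the terms containing $d\arg z_k$ add up to $d\arg z_k\wedge\eta(w')$. Their residue along $D=\{z_k=0\}$ is $\eta(\tau_Dw)$. If $z_k$ does not occur in $w$, both the residue and $\tau_Dw$ vanish. So for a smooth function $\varphi$ compactly supported in the chart, Lemma~\ref{lm:stokes} gives
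$$
\int_Xd\big(\varphi\,\Theta(g)\big)=-2\pi\sum_D\int_D\varphi\,\eta(\tau_Dg).
$$
Summing over a partition of unity proves the assertion.
\end{proof}

\begin{num}
For an admissible $V\subset\square^{2m-1}_\CC$ of codimension $m$, put $P(V)=P_V(y_1,\ldots,y_{2m-1})$. By Lemma~\ref{lm:alt}, this defines a $\QQ$-linear map $P:N^m(\CC,2m-1)\to\RR$.
\end{num}

\begin{cor}\label{cor:boundary}
One has $P(\partial W)=0$ for every admissible $W\subset\square^{2m}_\CC$ of codimension $m$.
\end{cor}
\begin{proof}
Let $p:X\to\overline W\subset(\PP^1)^{2m}$ be a good model of the closure of $W$ for the coordinates, and $g_j=p^*y_j$. On $W$, one has $\dv(y_j)=p_*\dv(g_j)$ by \cite[Prop.~1.4]{Ful}. In view of Proposition~\ref{prop:recip}, it suffices to check, for each prime divisor $D$ of $X$, that
\begin{equation}\label{eq:local}
P_D(\tau_Dg)=\sum_{j:\,v_j\neq0}(-1)^{j-1}v_j\,P(p_*D).
\end{equation}
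Here $v_j$ is the order of $g_j$ along $D$, and $p_*D$ is restricted to $W$ and viewed in the face $y_j=0$ or $y_j=\infty$.

If $p(D)$ does not meet $W$, some $g_k$ restricts to $1$ on $D$, and both sides vanish. Otherwise, let $Y=p(D)\cap W$ and let $s$ be the number of indices with $v_j\neq0$. For $s=0$ both sides vanish again. For $s=1$, \eqref{eq:local} is the change of variables formula for $D\to Y$, both sides being zero if $\dim Y<\dim D$.

Assume $s\geq2$. Admissibility gives $\dim Y\leq m-s$, so $p_*D=0$. Each non-zero term of \eqref{eq:tame} contains the $2m-s$ functions $g_k|_D$ with $v_k=0$, and these come from $Y$. The integrand of $P_D$ for this term therefore contains a product of at least $2m-s-1>2\dim Y$ real $1$-forms pulled back from $Y$. So it is zero.
\end{proof}

\section{Application to motivic cohomology of fields}

\subsection{A cycle over the Gaussian field}\label{sec:cycle}

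\begin{num}
Fix $r\geq0$, and let $\zeta=\sqrt{-1}$ and $E=\QQ(\zeta)\subset\CC$. Let $T\subset\GG^{r+1}$ be the $E$-variety $t_0\cdots t_r=\zeta$, and put $x_j=t_1\cdots t_j$ for $1\leq j\leq r$. The functions $1-t_0,\ldots,1-t_r$ embed $T$ as a closed subvariety of $\square^{r+1}$. Indeed, in the coordinate $w=1/(1-y)$, which identifies $\square$ with $\AA^1$, the image is the hypersurface $w_0\cdots w_r=\zeta^{-1}$. Taking a graph, we see that
$$
Z_r=\big\{(1-t_0,\ldots,1-t_r,x_1^4,\ldots,x_r^4)\big\}\cap\square^{2r+1}
$$
is closed in $\square^{2r+1}$, of codimension $r+1$. It is isomorphic to the dense open subset of $T$ where all $x_j^4\neq1$.
\end{num}

\begin{lm}\label{lm:cycle}
The variety $Z_r$ is admissible, and $\partial Z_r=0$ in $N^{r+1}(E,2r)$.
\end{lm}
\begin{proof}
The only face equations that can hold on $T$ are $t_j=1$, $0\leq j\leq r$. Any $s\leq r$ of them define a subset of codimension $s$, and all $r+1$ together have no solution because $\zeta\neq1$. This proves admissibility and settles the case $r=0$.

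Let $r\geq1$. If $t_0=1$ then $x_r^4=\zeta^4=1$, and if $t_1=1$ then $x_1^4=1$. So these two faces of $Z_r$ are empty. On the face $t_j=1$ with $j\geq2$, the coordinates $x_{j-1}^4$ and $x_j^4$ agree. This face is fixed by a transposition, hence is zero in $N^{r+1}(E,2r)$.
\end{proof}

\begin{lm}\label{lm:value}
One has $P(Z_{r,\CC})\neq0$.
\end{lm}
\begin{proof}
For $r=0$ the value is $\log|1-\zeta|=\log\sqrt2$. Let $r\geq1$, and take $t_1,\ldots,t_r$ as coordinates on $T$. Since $\bigwedge_{j=1}^r d\log|x_j^4|=4^r\bigwedge_{j=1}^r d\log|t_j|$, we have $P(Z_{r,\CC})=\pm4^rI$, where
$$
I=\int_{(\CC^\times)^r}\log|1-t_0|\;\bigwedge_{j=1}^r\big(d\log|t_j|\wedge d\log|1-t_j|\big).
$$
For $t=e^{u+\sqrt{-1}\theta}$ with $u\neq0$, the power series of the logarithm gives
\begin{align*}
\log|1-t|&=\max(u,0)-\sum_{k\geq1}\frac{e^{-k|u|}}k\cos k\theta,\\
d\log|t|\wedge d\log|1-t|&=\sum_{l\geq1}e^{-l|u|}\sin l\theta\;du\wedge d\theta.
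\end{align*}
Write each $t_j$ in this way, with $u_0=-(u_1+\cdots+u_r)$ and $\theta_0=\frac\pi2-(\theta_1+\cdots+\theta_r)$. As $I$ converges absolutely, we may first integrate over the angles, for fixed non-zero $u_0,\ldots,u_r$. All the series then converge normally. The integral $\int_0^{2\pi}\cos(\alpha-k\theta)\sin l\theta\,d\theta$ equals $\pi\cos(\alpha-\frac\pi2)$ if $l=k$, and $0$ otherwise. The term $\max(u_0,0)$ contributes nothing. After $r$ such integrations we get
$$
I=-\pi^r\int_{\RR^r}\sum_{k\geq1}\frac{\cos\big((k-r)\pi/2\big)}k\;e^{-k(|u_0|+\cdots+|u_r|)}\,du_1\cdots du_r.
$$
By scaling, the integral of the exponential is $c\,k^{-r}$, for a constant $0<c<\infty$. Since $\sum k^{-r-1}$ converges, we can integrate term by term:
$$
I=-\pi^rc\sum_{k\geq1}\frac{\cos\big((k-r)\pi/2\big)}{k^{r+1}}.
$$
The non-zero terms of this series alternate in sign and strictly decrease in absolute value. Hence $I\neq0$.
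\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lm:cycle} and \eqref{eq:chow}, $Z_r$ has a class $[Z_r]\in\HH^{1,r+1}(E)$. If this class were zero, $Z_r$ would be a boundary over $E$, hence over $\CC$. Corollary~\ref{cor:boundary} would then contradict Lemma~\ref{lm:value}.
\end{proof}

\subsection{Adjoining transcendental elements}\label{sec:transc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A closed subvariety of $\square^q_K\simeq\AA^q_K$ is given by finitely many polynomials, and $K$ is infinite. So \eqref{eq:chow} gives $\dim\HH^{n,i}(K)\leq\card(K)$.

For the opposite inequality, let $B$ be a transcendence basis of $K/\QQ$. Since $n\leq\delta(K)$, it contains $n-1$ distinct elements $b_1,\ldots,b_{n-2},t$. Put $F=\QQ(B-\{t\})$ and $L=F(\zeta)$. Then $L/F$ is quadratic, with conjugation $\sigma$, and $\card(F)=\card(K)$. Consider the class
$$
\gamma=\{b_{n-2}\}\cdots\{b_1\}\cdot[Z_{i-n}]\in\HH^{n-1,i-1}(L),
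$$
with no symbol if $n=2$. It is non-zero over $E(b_1,\ldots,b_{n-2})$, by Proposition~\ref{prop:main} and $n-2$ applications of (P3). It stays non-zero over $L$ by Lemma~\ref{lm:inj}.

For $a\in F$, put
$$
\xi_a=\Nm_{L(t)/F(t)}\big(\{t-a-\zeta\}\cdot\gamma\big)\in\HH^{n,i}(F(t)).
$$
By (P2), its image over $L(t)$ is $\{t-a-\zeta\}\cdot\gamma+\{t-a+\zeta\}\cdot\sigma\gamma$. Let $b\in F$. As $\zeta\notin F$, we have $b+\zeta\neq a-\zeta$. So by (P3), the residue $\partial_{b+\zeta}$ of this image is $\gamma$ if $a=b$, and $0$ otherwise. The classes $(\xi_a)_{a\in F}$ are therefore linearly independent over $\QQ$. By Lemma~\ref{lm:inj} they remain so in $\HH^{n,i}(K)$, whose dimension is thus at least $\card(F)=\card(K)$.
\end{proof}

\end{document}
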